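\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fisinf}[2]{\mathcal{I}_\infty(#1\,\|\,#2)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{$L^\infty$-optimal transport of anisotropic log-concave measures:\\
a short proof by reduction to lines}
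\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Khudiakova, Maas, and Pedrotti that bounds
the $L^\infty$-Wasserstein distance between an anisotropic strongly log-concave
density and a log-Lipschitz perturbation of it. On a line, the bound is a comparison
of two distribution functions. The general case follows by convexity, since a
log-concave measure of higher dimension is the average of two affine tilts of itself.
The proof involves no stochastic calculus and no smoothing. It also gives a stronger
conclusion, which confines the displacement to an explicit set instead of a ball
containing that set. As an application, we recover the sharp contraction rate in
Fisher's infinitesimal model.
\end{abstract}

\tableofcontents

\section{Introduction}

Strong log-concavity of a probability measure imposes dimension-free restrictions on
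the way its mass is transported. Two classical instances are Talagrand's inequality
\cite{Tal96}, which controls the quadratic cost of transport to a Gaussian by the
relative entropy, and Caffarelli's theorem \cite{Caf00}, which controls the Lipschitz
constant of the optimal map. In this note the quantity to be controlled is the
largest distance that any particle has to travel.

\subsection{\texorpdfstring{$L^\infty$}{L-infinity}-transport bounds for log-concave densities}

For probability measures $\mu$ and $\nu$ on $\R^d$, let $W_\infty(\mu,\nu)$ be the
infimum of $\operatorname{ess\,sup}|X-Y|$ over all couplings $X\sim\mu$, $Y\sim\nu$.
Given a symmetric matrix $K$, we call $U\colon\R^d\to\R\cup\{+\infty\}$
\emph{$K$-convex} if $U(x)-\frac12\ip{x,Kx}$ is convex, and we then call $e^{-U}$
\emph{$K$-log-concave}. A scalar $\kappa$ in place of $K$ stands for $\kappa I_d$.
The model result is the following.

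\begin{proposition}[{\cite[Prop.~1.1]{KMP24}}]\label{prop:iso}
If $\mu$ and $\nu=e^{-H}\mu$ are probability densities on $\R^d$, with $\mu$
$\kappa$-log-concave for some $\kappa>0$ and $H$ $L$-Lipschitz, then
$W_\infty(\mu,\nu)\le L/\kappa$.
\end{proposition}

Versions with additional hypotheses appeared earlier in work on differential privacy
\cite{GTU23,AKST23} and in \cite{CPS25}, where the displacement of the Brenier map is
estimated by a maximum principle for the Monge--Amp\`ere equation. See also
\cite[Thm.~5.8]{Gwo26} for the Brenier map between log-Lipschitz perturbations of a
Gaussian.

Khudiakova, Maas, and Pedrotti discovered that the bound improves when $H$ varies only
in directions of stronger log-concavity. Let $\R^d=A\oplus B$ be an orthogonal
decomposition, with projections $\sP_A$ and $\sP_B$.

\begin{theorem}[{\cite[Thm.~1.2]{KMP24}}]\label{thm:aniso}
Let $\kappa_A,\kappa_B>0$ and $L_A\ge0$. If $\mu$ and $\nu=e^{-H}\mu$ are probability
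densities on $\R^d$, with $\mu$ $(\kappa_A\sP_A+\kappa_B\sP_B)$-log-concave and
$|H(x)-H(y)|\le L_A|\sP_A(x-y)|$ for all $x,y\in\R^d$, then
\[
 W_\infty(\mu,\nu)\le
 \begin{cases}
  \dfrac{L_A}{\kappa_A} & \text{if }\kappa_A\le2\kappa_B,\\[2ex]
  \dfrac{L_A}{2\sqrt{\kappa_B(\kappa_A-\kappa_B)}} & \text{if }\kappa_A\ge2\kappa_B.
 \end{cases}
\]
\end{theorem}

Both statements are special cases of the main theorem of their paper,
\cite[Thm.~2.1]{KMP24}. It says that if $\mu$ is $K$-log-concave with $K\succ0$, and
$|H(x)-H(y)|\le\ell(x-y)$ for a continuous positively $1$-homogeneous function $\ell$,
then
\begin{equation}\label{eq:kmp}
 W_\infty(\mu,e^{-H}\mu)\le\sup\bigl\{|z| \,:\, \ip{z,Kz}\le\ell(z)\bigr\}.
\end{equation}
Our purpose is to give a simpler proof of \eqref{eq:kmp} in its full generality; see
Theorem~\ref{thm:main}.

\subsubsection*{Earlier proof}

The only proof of \eqref{eq:kmp} known to us is the original one. It drives the
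Langevin diffusions of $\mu$ and $\nu$ by the same Brownian motion, and relies on their
well-posedness, the stationarity of one, and the convergence to equilibrium of the
other. This requires regular potentials, so two smoothing arguments follow. The
smoothing of $\mu$ calls for two-sided Hessian bounds on Gaussian convolutions, the
convergence of the perturbed right-hand sides of \eqref{eq:kmp}, and a uniform
integrability lemma based on the logarithmic Sobolev inequality.

\subsubsection*{Method}

We start from the observation that the right-hand side of \eqref{eq:kmp} equals
\[
 \max_{|u|=1}\ \frac{\ell(u)}{\ip{u,Ku}}\,.
\]
This is the bound $L/\kappa$ of Proposition~\ref{prop:iso} \emph{in dimension one},
taken along the worst line. On a line, that bound follows from the classical fact that
ordered likelihood ratios give ordered distribution functions. Now the existence of a
coupling with prescribed displacements survives mixtures and weak limits, so only
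extreme points need to be checked. These live on lines: in dimension at least two, a
measure $\rho$ is the midpoint of $(1+a)\rho$ and $(1-a)\rho$, where the affine
function $a$ can be chosen to preserve the masses of both $\rho$ and $e^{-H}\rho$.
Nothing is differentiated, so nothing has to be smoothed.

Reduction to lines is the \emph{localisation method} of
\cite{PW60,GM87,LS93}, and its formulation through extreme points is due to Fradelizi
and Gu\'edon \cite{FG04}. The closest application we know is by Gopi, Lee, Liu, Shen,
and Tian \cite{GLLST23}, who use it to bound the privacy curve of two strongly
log-concave densities whose potentials differ by a Lipschitz function. In these works
measures are split by hyperplanes. Affine tilts, familiar in infinitesimal form from
Eldan's stochastic localisation \cite{Eld13}, replace the bisection argument by a
dimension count. What we add is the use of these ideas to produce the coupling in
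\eqref{eq:kmp}. No localisation lemma is assumed: the reduction is proved below.

\subsection{Application to Fisher's infinitesimal model}

In Fisher's infinitesimal model, one generation of reproduction and selection turns a
trait distribution $F\in L^1_+(\R^d)\setminus\{0\}$ into
\[
 \cT[F](x)=\frac{e^{-m(x)}}{\|F\|_{L^1}}\int_{\R^{2d}}
 G\Bigl(x-\frac{x_1+x_2}{2}\Bigr)F(x_1)F(x_2)\dd x_1\dd x_2\,.
\]
Here $G$ is the standard Gaussian density and $m\colon\R^d\to[0,\infty)$ is the
mortality. A \emph{quasi-equilibrium} is a probability density $\bfF$ with
$\cT[\bfF]=\lambda\bfF$ for some $\lambda>0$. If $m\in C^1(\R^d)$ is $\alpha$-convex
with $\alpha>0$, there is a $\beta$-log-concave quasi-equilibrium, where
$\beta>\frac12$ solves $\beta=\alpha+\beta/(\frac12+\beta)$
\cite[Thm.~1.3]{KMP24}. We do not revisit this existence result.

Let $P(\cdot\,;x)$ be the probability density on $\R^{2d}$ proportional to
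$\bfF(x_1)\bfF(x_2)G(x-\frac{x_1+x_2}{2})$, and write $\fisinf{F}{\bfF}$ for the
Lipschitz constant of $\log(F/\bfF)$. The following estimates were obtained in
\cite{CPS25} for $d=1$, with an $\ell^1$ norm in (i), and in
\cite[Thm.~1.4 and Cor.~1.5(i)]{KMP24} for all $d$.

\begin{theorem}[Contractivity]\label{thm:fisher}
Let $\bfF$ be a $\beta$-log-concave quasi-equilibrium with $\beta\ge\frac12$.
\begin{enumerate}[(i)]
\item For all $x,\tilde x\in\R^d$,
$W_\infty\bigl(P(\cdot\,;x),P(\cdot\,;\tilde x)\bigr)
 \le 2^{-1/2}(\frac12+\beta)^{-1}|x-\tilde x|$.
\item If $\fisinf{F}{\bfF}<\infty$, then
$\fisinf{\cT^n[F]}{\bfF}\le(\frac12+\beta)^{-n}\,\fisinf{F}{\bfF}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:transport} opens with the general criterion and its proof, and then
specialises it to Proposition~\ref{prop:iso} and Theorem~\ref{thm:aniso}.
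Section~\ref{sec:fisher} derives Theorem~\ref{thm:fisher}.

\subsection{Notation and preliminaries}

Densities and the measures they define are denoted by the same letter, and weak
convergence is tested against bounded continuous functions.

We need log-concave measures of every dimension. A probability measure on $\R^d$ is
\emph{$K$-log-concave of dimension $k$} if it has a density $e^{-U}$ with respect to
Lebesgue measure on a $k$-dimensional affine subspace $E$, where
$U\colon E\to\R\cup\{+\infty\}$ is $K$-convex. Dimension $0$ means a Dirac mass, and
\emph{log-concave} means $K=0$.

Besides Prokhorov's theorem, we use two textbook facts.

\begin{lemma}[Borell]\label{lem:borell}
A probability measure on $\R^d$ that is a weak limit of log-concave probability
measures is log-concave, possibly of lower dimension.
\end{lemma}

This is proved in \cite{Bor74}; the equivalence of the definition used there with the
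one above is in \cite{Bor75}. See also \cite[Secs.~2 and~4]{BM16}.

An \emph{extreme point} of a set $\cM$ is a point of $\cM$ that is not a proper convex
combination of two distinct points of $\cM$. The next statement does not require $\cM$
to be convex; see \cite[Thm.~3.24]{Rud91}.

\begin{lemma}[Krein--Milman]\label{lem:km}
A compact subset of a Hausdorff locally convex space is contained in the closed convex
hull of its extreme points.
\end{lemma}

\section{\texorpdfstring{$L^\infty$}{L-infinity}-transport by reduction to lines}
\label{sec:transport}

We prove the general criterion in the following form.

\begin{theorem}\label{thm:main}
Let $K\in\R^{d\times d}$ be symmetric and positive definite, let $\ell\in C(\R^d)$ be
positively $1$-homogeneous, and set
\[
 C:=\bigl\{z\in\R^d \,:\, \ip{z,Kz}\le\ell(z)\bigr\}.
\]
Suppose that $\mu$ and $\nu$ are probability densities on $\R^d$ such that
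\begin{enumerate}[(i)]
\item $\mu$ is $K$-log-concave;
\item $\nu=e^{-H}\mu$, where $H\in C(\R^d)$ and $H(x)-H(y)\le\ell(x-y)$ for all
$x,y\in\R^d$.
\end{enumerate}
Then there is a coupling $X\sim\mu$, $Y\sim\nu$ with $X-Y\in C$ almost surely. In
particular,
\[
 W_\infty(\mu,\nu)\le M:=\sup_{z\in C}|z|\,.
\]
\end{theorem}

\begin{remark}
This contains \eqref{eq:kmp}, whose hypothesis is the two-sided version of (ii). The
conclusion is stronger, since a single coupling satisfies
$\|X-Y\|\le\sup_{z\in C}\|z\|$ for every norm $\|\cdot\|$ on $\R^d$.
\end{remark}

\begin{proof}
Call a pair of probability measures \emph{good} if it has a coupling $(X,Y)$ with
$X-Y\in C$ almost surely. The set of good pairs is convex, because couplings can be
mixed. It is weakly closed, because couplings of convergent marginals are tight and
$\{(x,y):x-y\in C\}$ is closed. We show in three steps that $(\mu,\nu)$ is good.

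\smallskip
\textit{Step 1: lines.}
We claim that $(\rho,e^{-H}\rho)$ is good whenever $\rho$ is a $K$-log-concave
probability measure of dimension at most one with $\int e^{-H}\dd\rho=1$.

For a Dirac mass this holds because $0\in C$. Otherwise, identify the line carrying
$\rho$ with $\R$ through $t\mapsto x_0+tu$, where $|u|=1$, and put
\[
 \kappa:=\ip{u,Ku},\qquad s:=\max\{\ell(u),0\}/\kappa\,.
\]
Then $\rho$ and $e^{-H}\rho$ have densities $f=e^{-U}$ and $g=e^{-U-H}$ on $\R$, with
$U$ $\kappa$-convex. For real $x<y$, the points $x+s$ and $y$ lie in the interval
$[x,y+s]$ and have the same sum as its endpoints. Hence $\kappa$-convexity and (ii)
give, respectively,
\begin{align*}
 U(x+s)+U(y)&\le U(x)+U(y+s)-\kappa s(y-x),\\
 H(y)&\le H(x)+\kappa s(y-x).
\end{align*}
Adding these inequalities, in which infinite values of $U$ are allowed, we obtain
\[
 g(x)\,f(y+s)\le f(x+s)\,g(y).
\]
Fix $t\in\R$ and integrate over $x<t<y$. In terms of the distribution functions $\Phi$
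of $f$ and $\Psi$ of $g$, the result is
\[
 \Psi(t)\bigl(1-\Phi(t+s)\bigr)\le\Phi(t+s)\bigl(1-\Psi(t)\bigr),
 \qquad\text{that is,}\qquad \Psi(t)\le\Phi(t+s).
\]
So the monotone coupling $X=\Phi^{-1}(\xi)$, $Y=\Psi^{-1}(\xi)$, with $\xi$ uniform on
$(0,1)$, satisfies $X-Y\le s$. Back in $\R^d$, whenever the displacement is $z=ru$ with
$r>0$, we thus have $\kappa r\le\ell(u)$. Multiplied by $r$, this reads
$\ip{z,Kz}\le\ell(z)$. The law of the monotone coupling does not depend on the
orientation of the line, so the same argument with $-u$ in place of $u$ covers $r<0$.

\smallskip
\textit{Step 2: bounded support.}
Suppose that $\mu$ is supported in a closed ball $Q$. Let $\cM$ be the set of
$K$-log-concave probability measures $\rho$ on $Q$, of any dimension, with
$\int e^{-H}\dd\rho=1$. Then $\mu\in\cM$. Moreover, $\cM$ is weakly compact: the
integral constraint is closed, and so is $K$-log-concavity, by Lemma~\ref{lem:borell}
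applied to the normalisations of $e^{\ip{x,Kx}/2}\rho$.

Let $\rho\in\cM$ have dimension $k\ge2$, and let $E$ be its affine subspace. The affine
functions on $E$ form a vector space of dimension $k+1\ge3$, so there is an affine
$a\ne0$ with
\[
 \int a\dd\rho=0\qquad\text{and}\qquad\int a\,e^{-H}\dd\rho=0.
\]
Rescale $a$ so that $|a|\le\frac12$ on $Q\cap E$. Since $-\log(1\pm a)$ is convex
there, both measures $(1\pm a)\rho$ belong to $\cM$. They are distinct, and their
midpoint is $\rho$. Hence every extreme point of $\cM$ has dimension at most one.

By Step~1, all extreme points of $\cM$ therefore lie in the set $\cG$ of probability
measures $\rho$ on $Q$ for which $(\rho,e^{-H}\rho)$ is a good pair. This set is convex
and weakly closed, as $\rho\mapsto e^{-H}\rho$ is linear and weakly continuous.
Lemma~\ref{lem:km}, in the space of signed measures on $Q$, yields $\cM\subseteq\cG$.
In particular, $(\mu,\nu)$ is good.

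\smallskip
\textit{Step 3: general support.}
Condition $\mu$ and $\nu$ on the ball $\{|x|\le R\}$, with $R$ large. The conditioned
measures satisfy (i) and (ii), with $H$ changed by an additive constant, so they form a
good pair by Step~2. They converge weakly to $\mu$ and $\nu$ as $R\to\infty$, and hence
$(\mu,\nu)$ is good.
\end{proof}

\subsection{Isotropic case}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
For $K=\kappa I_d$ and $\ell(z)=L|z|$, the set $C$ in Theorem~\ref{thm:main} is the
centred closed ball of radius $L/\kappa$.
\end{proof}

\subsection{Anisotropic case}

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
Take $K=\kappa_A\sP_A+\kappa_B\sP_B$ and $\ell(z)=L_A|\sP_Az|$ in
Theorem~\ref{thm:main}. If $z\in C$ and $r:=|\sP_Az|$, then
$\kappa_Ar^2+\kappa_B(|z|^2-r^2)\le L_Ar$. Consequently,
\[
 r\le L_A/\kappa_A\qquad\text{and}\qquad
 \kappa_B|z|^2\le q(r):=L_Ar-(\kappa_A-\kappa_B)r^2 .
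\]
If $\kappa_A\le2\kappa_B$, then $q'(t)\ge L_A-\kappa_At\ge0$ on $[0,L_A/\kappa_A]$, so
$q(r)\le q(L_A/\kappa_A)=\kappa_BL_A^2/\kappa_A^2$. If $\kappa_A\ge2\kappa_B$, we bound
$q(r)$ by the global maximum $L_A^2/(4(\kappa_A-\kappa_B))$ of $q$.
\end{proof}

\begin{remark}[Optimality]
Measures concentrated near the worst line show that $M$ cannot be lowered, for any
$K\succ0$ and any seminorm $\ell$. Indeed, pick a unit vector $u$ with
$\ell(u)=M\ip{u,Ku}$ and, by the Hahn--Banach theorem, a vector $h$ with
$\ip{h,u}=\ell(u)$ and $|\ip{h,\cdot}|\le\ell$. Let $\mu_n$ be the centred Gaussian
with inverse covariance $K_n=K+n(I_d-uu^{\mathsf T})$, and let
$\nu_n\propto e^{-\ip{h,\cdot}}\mu_n$. Then $\nu_n$ is the translate of $\mu_n$ by
$-K_n^{-1}h$. Since $K_n^{-1}\to uu^{\mathsf T}/\ip{u,Ku}$, we get
$W_\infty(\mu_n,\nu_n)=|K_n^{-1}h|\to M$.
\end{remark}

\section{Contraction in Fisher's infinitesimal model}\label{sec:fisher}

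For completeness we include the passage from Theorem~\ref{thm:aniso} to
Theorem~\ref{thm:fisher}. The argument for (i) is that of \cite{KMP24}, and the
argument for (ii) is that of \cite{CPS25}.

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
(i) Let $A=\{(v,v):v\in\R^d\}$ and $B=A^\perp$, so that
$|\sP_A(x_1,x_2)|=|x_1+x_2|/\sqrt2$. Up to an affine function, the Gaussian factor in
$P(\cdot\,;x)$ has potential $\frac18|x_1+x_2|^2=\frac14|\sP_A(x_1,x_2)|^2$. Thus
$P(\cdot\,;x)$ is $\bigl((\frac12+\beta)\sP_A+\beta\sP_B\bigr)$-log-concave.
Furthermore, $P(\cdot\,;\tilde x)=e^{-H}P(\cdot\,;x)$ with
$H(x_1,x_2)=\frac12\ip{x-\tilde x,x_1+x_2}+\text{const}$. Since
$\frac12+\beta\le2\beta$, the first case of Theorem~\ref{thm:aniso} applies with
$L_A=|x-\tilde x|/\sqrt2$, and gives the claim.

\smallskip
(ii) Write $F=w\bfF$, where $\log w$ is $L$-Lipschitz. Then
\[
 \frac{\cT[F](x)}{\bfF(x)}=\frac{\lambda}{\|F\|_{L^1}}
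 \int_{\R^{2d}}w(x_1)w(x_2)\,P(x_1,x_2;x)\dd x_1\dd x_2\,.
\]
Couple $(X_1,X_2)\sim P(\cdot\,;x)$ and $(Y_1,Y_2)\sim P(\cdot\,;\tilde x)$ as in
Theorem~\ref{thm:main}, so that the bound in (i) holds almost surely. By the
Cauchy--Schwarz inequality,
$|X_1-Y_1|+|X_2-Y_2|\le(\frac12+\beta)^{-1}|x-\tilde x|$, and therefore
\[
 w(X_1)w(X_2)\le
 \exp\Bigl(\frac{L|x-\tilde x|}{\frac12+\beta}\Bigr)\,w(Y_1)w(Y_2).
\]
Taking expectations shows that $\log(\cT[F]/\bfF)$ is
$L/(\frac12+\beta)$-Lipschitz. The result follows by iteration.
\end{proof}

\end{document}
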